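\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\comp}[1]{\langle #1\rangle}
\newcommand{\hyp}{\mathbf{H}}

\title{Higher flips: a pasting theorem for nestohedra\\ and for all framed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The flip order reads the edges of a polytope as arrows between its vertices. In 1991, Kapranov and Voevodsky announced that a generic frame similarly turns the faces of all dimensions into the generators of a free higher category. Their statement includes an acyclicity property which is now known to fail. We prove that the free higher category exists nevertheless, for every framed polytope. This follows from a pasting theorem: a labelled regular subdivision in general position has a canonical composite in any strict $\omega$-category, and these composites are associative. We deduce that every framed polytope is a regular directed complex. For nestohedra, sources and targets are given by a signed completion of the generalised flip order. For right-filled hypergraphs, which include those of associahedra and permutohedra, we also establish the original acyclicity property for an explicit frame.
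\end{abstract}

\section{Introduction}

This article is about extending the orientation of the edges of a polytope to its faces of every dimension. On a nestohedron, the oriented edges generate the flip order \cite{BM}, of which the Tamari order and the weak order are instances. Curien and Laplante-Anfossi \cite{CLA} treat flips as rewriting steps. Curien, Delcroix-Oger and Obradovi\'c \cite{CDO} study the \emph{generalised flip order}, which is defined on all faces by orienting some of the incidences between a face and its facets.

From the rewriting point of view one wants more. An edge rewrites a vertex into a vertex, and a polygon rewrites a path into a path. A face of dimension $k$ should rewrite a composite of some of its facets into a composite of the remaining ones. For simplices, this is achieved by Street's orientals \cite{Str}. Kapranov and Voevodsky \cite{KV} proposed a construction for an arbitrary convex polytope. One chooses a generic frame and projects each $k$-face to $\R^k$. Its lower facets form its source, and its upper facets form its target. They announced, without proof, that the result is a composable pasting scheme, and hence freely generates a higher category.

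Laplante-Anfossi, Medina-Mardones and Padrol \cite{LMP} disproved this statement. A framed polytope may contain \emph{cellular loops}. Some polytopes have such loops for every frame, and a random simplex has them with probability tending to one as its dimension grows. The pasting theories of \cite{Joh,Ste,For} rest on acyclicity hypotheses, so they do not tell us whether the lower facets of such a polytope can be composed at all.

\smallskip
We show that they always can. Our main result (Theorem \ref{pasting}) gives a canonical composite to any regular subdivision in general position whose cells are labelled compatibly in a strict $\omega$-category. It has no acyclicity hypothesis, and its proof relies on convexity instead. It has two consequences, valid for \emph{every} polytope and \emph{every} admissible frame.
\begin{itemize}
\item The faces freely generate a strict $\omega$-category, with the sources and targets prescribed by Kapranov and Voevodsky (Theorem \ref{free}).
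\item The oriented face poset is a regular directed complex in the sense of Hadzihasanovic \cite{Had} (Theorem \ref{atom}).
\end{itemize}

We then return to nestohedra. For an explicit frame, sources and targets are read off from constructs by a sign rule which completes the generalised flip order (Proposition \ref{sign}). For chordal hypergraphs, which include the right-filled hypergraphs of \cite{CDO}, this frame has no loops (Theorem \ref{chordal}). In particular, associahedra and permutohedra are strong Steiner complexes.

\smallskip
The background is recalled in \S\ref{reminders}. The pasting theorem is stated and proved in \S\ref{pasting-section}. It is applied to polytopes in \S\ref{polytope-section} and to nestohedra in \S\ref{nesto-section}. In \S\ref{discussion} we compare it with earlier work and list some open questions.

\medskip
\noindent{\bf Notation.} We write $\pi_j$ for the projection onto the first $j$ coordinates. Faces and cells are non-empty, and we identify a polyhedral subcomplex with the union of its cells. The letters $\alpha,\beta$ range over $\{-,+\}$. Composites are written in diagrammatic order.

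\section{Reminders on $\omega$-categories and framed polytopes}\label{reminders}

\subsection{Strict $\omega$-categories}

An \emph{$\omega$-category} \cite{Str,Ste} is a set $C$ of \emph{arrows} with maps $d_j^-,d_j^+:C\to C$ and partial operations $\circ_j$, for $j\geq0$. The composite $a\circ_jb$ is defined when $d_j^+a=d_j^-b$. For each $j$, these data make $C$ the set of morphisms of a category, whose objects are identified with their identities. For $i<j$ we require
\begin{gather}
d_i^\alpha d_j^\beta=d_i^\alpha=d_j^\beta d_i^\alpha,\label{glob}\\
d_j^\alpha(a\circ_ib)=d_j^\alpha a\circ_id_j^\alpha b,\label{bdry}\\
(a\circ_ib)\circ_j(a'\circ_ib')=(a\circ_ja')\circ_i(b\circ_jb'),\label{inter}
\end{gather}
the last equation holding whenever the four inner composites exist. A \emph{$j$-arrow} is an identity for $\circ_j$. Every arrow is required to be a $j$-arrow for some $j$.

Two $j$-arrows are \emph{parallel} if $j=0$ or if they have the same images under $d_{j-1}^-$ and $d_{j-1}^+$. An $\omega$-category is \emph{freely generated} (by a polygraph, or computad) if it is built from a set of $0$-arrows by freely adjoining, for $j=1,2,\ldots$, generating $j$-arrows between parallel $(j-1)$-arrows.

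\subsection{Framed polytopes}

A polytope in $\R^N$ is \emph{admissible} if, for every $j$, the projection $\pi_j$ is injective on each of its $j$-dimensional faces. A \emph{framed polytope} is a polytope together with linear coordinates in which it is admissible. Generic coordinates have this property.

\begin{lemma}\label{proj}
Let $F$ be admissible and let $j\leq\dim F$. Then $\pi_jF$ is an admissible $j$-polytope. The preimage in $F$ of a proper face of $\pi_jF$ is a face of $F$, which is mapped bijectively onto it.
\end{lemma}
\begin{proof}
Every face of $F$ of dimension at least $j$ contains a $j$-face, so its image has dimension $j$. The preimage of a proper face of $\pi_jF$ is therefore a face of some dimension $i<j$. On this face $\pi_i$ is injective, and hence so is $\pi_j$. All the assertions follow.
\end{proof}

Let $j<\dim F$. By Lemma \ref{proj}, no facet of $\pi_{j+1}F\subseteq\R^{j+1}$ is parallel to the last coordinate axis. Each facet is thus either lower or upper with respect to this axis. The lower facets generate a complex $\partial_j^-F$, and the upper facets generate a complex $\partial_j^+F$. These are the \emph{$j$-source} and the \emph{$j$-target} of $F$ \cite{KV,LMP}. By Lemma \ref{proj}, we may regard them as subcomplexes of $F$. We omit the index $j$ when $j=\dim F-1$.

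A polyhedral subdivision of a polytope $Q$ is \emph{regular} if its maximal cells are the maximal domains of linearity of a convex piecewise affine function $h:Q\to\R$, called a \emph{height function}. Its cells are then the sets on which $h-\ell$ attains its minimum, for $\ell$ a linear form.

\begin{lemma}\label{hulls}
Let $F$ be admissible and let $j<\dim F$. Then $\pi_j$ maps $\partial_j^\alpha F$ bijectively onto a regular subdivision of $\pi_jF$, which has all proper faces of $\pi_jF$ among its cells. Moreover,
$$\partial_j^-F\cap\partial_j^+F=\partial_{j-1}^-F\cup\partial_{j-1}^+F,$$
where the right-hand side is empty if $j=0$.
\end{lemma}
\begin{proof}
The lower and upper boundaries of $\pi_{j+1}F$ are the graphs of a convex and of a concave function on $\pi_jF$. These functions differ at every interior point. By Lemma \ref{proj} applied to $\pi_{j+1}F$, they coincide and are affine on each proper face.
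\end{proof}

\section{Pasting regular subdivisions}\label{pasting-section}

\subsection{Statement of the pasting theorem}

\begin{definition}
A \emph{$k$-diagram} is a regular subdivision $\D$ of a $k$-polytope $Q\subseteq\R^k$ such that all cells are admissible and all proper faces of $Q$ are cells. We call $Q$ the \emph{support} of $\D$, and the $k$-dimensional cells its \emph{tiles}.

A $k$-diagram $\D'$ with the same support \emph{refines} $\D$ if each cell of $\D'$ lies in a cell of $\D$, and each cell of $\D$ other than a tile is a cell of $\D'$. In this case, for each tile $G$ of $\D$, the cells of $\D'$ lying in $G$ form a $k$-diagram $\D'|_G$.
\end{definition}

The support of a diagram is admissible. By Lemma \ref{hulls}, we may regard $\partial_j^\alpha F$ as a $j$-diagram with support $\pi_jF$.

We shall define labellings $\lambda$ of a $k$-diagram $\D$, and their composites $\comp{\D,\lambda}$, by a simultaneous induction on $k$. The next definition uses composites only in dimensions smaller than $k$.

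\begin{definition}\label{labelling}
A \emph{labelling} of a $k$-diagram $\D$ in an $\omega$-category $C$ is a map $\lambda$ from the cells of $\D$ to $C$ such that, for each cell $F$ of dimension $j$,
\begin{itemize}
\item[(L1)] if $j<k$, then $\lambda(F)$ is a $j$-arrow;
\item[(L2)] if $j>0$, then $d_{j-1}^\alpha\lambda(F)=\comp{\partial^\alpha F,\lambda}$.
\end{itemize}
\end{definition}

These conditions are read by increasing $j$, so that $\lambda$ is already a labelling of $\partial^\alpha F$ when (L2) is imposed on $F$. Note that (L1) does not apply to tiles, whose labels may have any dimension. The induction depends on this freedom.

\begin{theorem}[Pasting theorem]\label{pasting}
One can assign an arrow $\comp{\D,\lambda}$ to every labelled diagram in such a way that the following hold for every $k$-diagram $\D$, with support $Q$.
\begin{itemize}
\item[\rm(P1)] There is a formal expression $e$, built from cells of $\D$ with the operations $\circ_0,\ldots,\circ_{k-1}$ and containing each tile exactly once, whose value $e(\lambda)$ is defined and equal to $\comp{\D,\lambda}$ for every labelling $\lambda$ in every $\omega$-category. If $Q$ is the only tile, then $\comp{\D,\lambda}=\lambda(Q)$.
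\item[\rm(P2)] If $k>0$, then $d_{k-1}^\alpha\comp{\D,\lambda}=\comp{\partial^\alpha Q,\lambda}$.
\item[\rm(P3)] Let $\lambda'$ be a labelling of a refinement $\D'$ of $\D$. Set $\lambda(G)=\comp{\D'|_G,\lambda'}$ for each tile $G$ of $\D$, and $\lambda=\lambda'$ on its other cells. Then $\lambda$ is a labelling, and $\comp{\D',\lambda'}=\comp{\D,\lambda}$.
\end{itemize}
For $k>0$, the composite is given by formula \eqref{formula} below, for any choice of height function.
\end{theorem}

The proof occupies the next three subsections. A $0$-diagram is a point, a labelling of it is an arbitrary arrow, and we take this arrow as the composite. From now on we fix $k\geq1$ and assume that the theorem holds in dimensions smaller than $k$. Until the end of \S\ref{pasting-section} we abbreviate
$$\pi=\pi_{k-1},\qquad d^\alpha=d_{k-1}^\alpha,\qquad\circ=\circ_{k-1}.$$

\subsection{Fronts}

Let $\D$ be a $k$-diagram with support $Q$ and height function $h$. We write points of $\R^k$ as $(y,t)$, with $y\in\R^{k-1}$, and we call the direction of $t$ vertical. The \emph{slope} of a tile is the value of $\partial h/\partial t$ on it.

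\begin{definition}
For $s\in\R$, the \emph{front} $\Phi_s$ is the set of points $(y,t)\in Q$ at which $h(y,t)-st$ attains its minimum over the fibre $Q\cap\pi^{-1}(y)$.
\end{definition}

As $s$ increases, the front sweeps $Q$ from bottom to top. The key observation is that every front projects to a diagram, including the fronts which contain tiles.

\begin{lemma}\label{front}
The front $\Phi_s$ is a subcomplex of $\D$. The projections of its maximal cells are the tiles of a $(k-1)$-diagram $\D_s$ with support $\pi Q$. For each cell $E$ of $\D_s$, the set $\widehat E=\Phi_s\cap\pi^{-1}(E)$ is a cell of $\D$. Either $\widehat E$ is a tile of slope $s$ and $E$ is a tile of $\D_s$, or $\pi$ maps $\widehat E$ bijectively onto $E$. Every tile of slope $s$ is of the form $\widehat E$.
\end{lemma}
\begin{proof}
Set $\bar h(y)=\min_t\,(h(y,t)-st)$. The epigraph of $\bar h$ is a linear image of that of $h$, so $\bar h$ is convex and piecewise affine. Let $\D_s$ be the regular subdivision of $\pi Q$ that it defines.

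For a linear form $\ell$ on $\R^{k-1}$, let $E$ be the cell of $\D_s$ on which $\bar h-\ell$ is minimal. Then $\widehat E$ is the set on which $h(y,t)-st-\ell(y)$ is minimal. It is therefore a cell of $\D$, and $\pi\widehat E=E$. A tile arises in this way if and only if its slope is $s$. The other cells of $\D$ project bijectively, by admissibility. As $E$ ranges over the maximal cells of $\D_s$, the cells $\widehat E$ cover $\Phi_s$ and none contains another. They are thus the maximal cells of $\Phi_s$.

The cells of $\D_s$ are admissible by Lemma \ref{proj}. By the same lemma, the part of $Q$ lying over a proper face of $\pi Q$ is a proper face of $Q$ which projects bijectively. It is a cell of $\D$, so $\bar h$ is affine on the given face of $\pi Q$. This face is therefore a cell of $\D_s$.
\end{proof}

\begin{lemma}\label{sweep}
Let $s_1<\cdots<s_m$ be real numbers including all the slopes, and set $s_0=-\infty$ and $s_{m+1}=+\infty$. For $0\leq i\leq m$, the front $\Phi_s$ has a constant value $M_i$ for $s_i<s<s_{i+1}$. We have $M_0=\partial^-Q$ and $M_m=\partial^+Q$. For $1\leq i\leq m$, the complex $M_{i-1}$ (resp.\ $M_i$) is obtained from $\Phi_{s_i}$ by replacing each tile $G$ with $\partial^-G$ (resp.\ $\partial^+G$).
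\end{lemma}
\begin{proof}
Among the cells of $\D$, only tiles contain vertical segments. On each vertical fibre, $h$ is therefore a convex piecewise affine function whose slopes belong to $\{s_1,\ldots,s_m\}$. For $s_i<s<s_{i+1}$, the function $h-st$ has a unique minimiser on the fibre, which depends only on $i$. It is the bottom of the fibre for $i=0$, and the top for $i=m$. For $s=s_i$, the minimisers form the segment joining the minimisers for the two adjacent intervals.
\end{proof}

Since $\pi$ is injective on $M_i$, we identify $M_i$ with the diagram $\D_s$, for $s_i<s<s_{i+1}$. By Lemmas \ref{hulls} and \ref{sweep}, both $M_{i-1}$ and $M_i$ refine $\D_{s_i}$.

\subsection{Definition of the composite}

We first record how composites of dimension $k-1$ interact with $d^\alpha$ and $\circ$. Operations on labellings are performed cell by cell.

\begin{lemma}\label{functor}
Let $\mu$ and $\nu$ be labellings of a $(k-1)$-diagram $\A$.
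\begin{itemize}
\item[a)] The map $d^\alpha\mu$ is a labelling, and $d^\alpha\comp{\A,\mu}=\comp{\A,d^\alpha\mu}$.
\item[b)] If $d^+\mu=d^-\nu$, then $\mu\circ\nu$ is a labelling, and $\comp{\A,\mu\circ\nu}=\comp{\A,\mu}\circ\comp{\A,\nu}$.
\end{itemize}
\end{lemma}
\begin{proof}
By (L1), neither operation changes the labels of the cells that are not tiles. By \eqref{glob}, neither changes $d_{k-2}^\beta$ of the label of a tile, when $k\geq2$. So both produce labellings. The expression given by (P1) for $\A$ uses only operations $\circ_i$ with $i<k-1$. The two equations follow by induction on this expression, from \eqref{bdry} and \eqref{inter} respectively.
\end{proof}

Let $\lambda$ be a labelling of $\D$. For each cell $E$ of $\D_s$, set $\lambda_s(E)=\lambda(\widehat E)$.

\begin{lemma}\label{layer}
The map $\lambda_s$ is a labelling of $\D_s$. With the notation of Lemma \ref{sweep},
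$$d^-\comp{\D_{s_i},\lambda_{s_i}}=\comp{M_{i-1},\lambda}\qquad\text{and}\qquad d^+\comp{\D_{s_i},\lambda_{s_i}}=\comp{M_i,\lambda}.$$
\end{lemma}
\begin{proof}
If $\widehat E$ projects bijectively onto $E$, then the conditions on $E$ follow from those on $\widehat E$. Otherwise $\widehat E$ is a tile $G$ of $\D$, and $E=\pi G$ is a tile of $\D_s$. We then only need to check (L2), and only for $k\geq2$. The $(k-1)$-diagram $\partial^-G$ has support $E$. Using \eqref{glob}, then (L2) for $G$, and then (P2) in dimension $k-1$, we get
$$d_{k-2}^\alpha\lambda(G)=d_{k-2}^\alpha d^-\lambda(G)=d_{k-2}^\alpha\comp{\partial^-G,\lambda}=\comp{\partial^\alpha E,\lambda_s}.$$

Next, apply (P3) in dimension $k-1$ to the refinement $M_{i-1}$ of $\D_{s_i}$. If $G$ is a tile of slope $s_i$, the induced labelling of $\D_{s_i}$ gives $\pi G$ the label $\comp{\partial^-G,\lambda}=d^-\lambda(G)$. Every other cell keeps its label, which is a $(k-1)$-arrow. The induced labelling is thus $d^-\lambda_{s_i}$. By Lemma \ref{functor}(a),
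$$\comp{M_{i-1},\lambda}=\comp{\D_{s_i},d^-\lambda_{s_i}}=d^-\comp{\D_{s_i},\lambda_{s_i}}.$$
The proof for $d^+$ is the same.
\end{proof}

Lemma \ref{layer} allows us to define
\begin{equation}\label{formula}
\comp{\D,\lambda}_h=\comp{\D_{s_1},\lambda_{s_1}}\circ\comp{\D_{s_2},\lambda_{s_2}}\circ\cdots\circ\comp{\D_{s_m},\lambda_{s_m}}.
\end{equation}
If $s_i$ is not a slope, then the $i$-th factor is an identity for $\circ$. So \eqref{formula} does not depend on the list $s_1<\cdots<s_m$, provided that it includes all the slopes.

This arrow satisfies (P2), because $M_0=\partial^-Q$ and $M_m=\partial^+Q$. To obtain an expression as in (P1), take the expressions for the diagrams $\D_{s_i}$, replace each cell $E$ by $\widehat E$, and compose the results. Each tile occurs once, in the factor indexed by its slope. Finally, if $Q$ is the only tile and $s$ is its slope, then $\pi Q$ is the only tile of $\D_s$, and $\comp{\D,\lambda}_h=\lambda(Q)$.

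\begin{example}
A $1$-diagram is a subdivided segment, and \eqref{formula} composes its edges from left to right. For $k=2$, take $a=(0,0)$, $b=(1,-1)$, $c=(2,-1)$ and $d=(3,0)$, with tiles $abc$ and $acd$. The fronts at the two slopes are $abc\cup cd$ and $acd$. The first one projects to a $1$-diagram with two tiles, labelled by $\lambda(abc)$ and $\lambda(cd)$. The composite is
$$\bigl(\lambda(abc)\circ_0\lambda(cd)\bigr)\circ_1\lambda(acd).$$
\end{example}

\subsection{Associativity and independence of the height function}

The two remaining assertions of the theorem follow from a single lemma.

\begin{lemma}\label{perturb}
Let $\D'$ be a refinement of $\D$, with height function $g$ and labelling $\lambda'$. Set $\lambda(G)=\comp{\D'|_G,\lambda'}_g$ for each tile $G$ of $\D$, and $\lambda=\lambda'$ on its other cells. Then $\lambda$ is a labelling of $\D$, and for all sufficiently small $\varepsilon>0$,
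$$\comp{\D',\lambda'}_{h+\varepsilon g}=\comp{\D,\lambda}_h.$$
\end{lemma}
\begin{proof}
The map $\lambda$ is a labelling because the composites \eqref{formula} satisfy (P2). For every $\varepsilon>0$, the function $h+\varepsilon g$ is a height function for $\D'$.

Let $s_1<\cdots<s_m$ be the slopes of $h$, and let $u_1<\cdots<u_r$ be those of $g$. Choose $\varepsilon$ such that $\varepsilon(u_r-u_1)<s_{i+1}-s_i$ for $1\leq i<m$. The numbers $s_i+\varepsilon u_j$ include all the slopes of $h+\varepsilon g$, and they increase in the lexicographic order of the pairs $(i,j)$. Let $\A_{ij}$ be the labelled $(k-1)$-diagram given by the front of $h+\varepsilon g$ at $s_i+\varepsilon u_j$. By \eqref{formula}, it suffices to prove that, for each $i$,
\begin{equation}\label{cluster}
\comp{\A_{i1}}\circ\cdots\circ\comp{\A_{ir}}=\comp{\D_{s_i},\lambda_{s_i}}.
\end{equation}

Consider the function $(h-s_it)+\varepsilon(g-u_jt)$ on a vertical fibre. By the choice of $\varepsilon$, it is strictly decreasing below $\Phi_{s_i}$ and strictly increasing above $\Phi_{s_i}$. On the part of the fibre lying in $\Phi_{s_i}$, its first summand is constant. Hence the front of $h+\varepsilon g$ at $s_i+\varepsilon u_j$ is obtained from $\Phi_{s_i}$ by replacing each tile $G$ with the front of $(\D'|_G,g)$ at $u_j$. By Lemma \ref{front}, it follows that $\A_{ij}$ refines $\D_{s_i}$. Its restriction to $\pi G$ is $(\D'|_G)_{u_j}$, and the other tiles of $\D_{s_i}$ are not subdivided.

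By (P3) in dimension $k-1$, we get $\comp{\A_{ij}}=\comp{\D_{s_i},\mu_j}$. Here the labelling $\mu_j$ is given by
$$\mu_j(\pi G)=\comp{(\D'|_G)_{u_j},\lambda'_{u_j}}$$
for each tile $G$ of slope $s_i$, and it agrees with $\lambda_{s_i}$ on the other cells.

Now formula \eqref{formula} for $\D'|_G$ says that $\mu_1(\pi G)\circ\cdots\circ\mu_r(\pi G)$ is defined and equal to $\lambda(G)$. On each of the other cells, all the $\mu_j$ have the same value, which is an identity for $\circ$. Therefore $\mu_1\circ\cdots\circ\mu_r=\lambda_{s_i}$, and \eqref{cluster} follows from Lemma \ref{functor}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pasting}]
Let $h_0$ and $h_1$ be two height functions for $\D$. For $\theta\in[0,1]$, the function $h_\theta=(1-\theta)h_0+\theta h_1$ is also one. Apply Lemma \ref{perturb} with $\D'=\D$. Each $\D'|_G$ then has a single tile, so $\lambda=\lambda'$. For all small $\varepsilon>0$ we obtain
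$$\comp{\D,\lambda}_{h_\theta+\varepsilon h_0}=\comp{\D,\lambda}_{h_\theta}=\comp{\D,\lambda}_{h_\theta+\varepsilon h_1}.$$
Multiplying a height function by a positive scalar does not change its sequence of fronts. The two equalities therefore show that $\theta\mapsto\comp{\D,\lambda}_{h_\theta}$ is locally constant on $[0,1]$, and hence constant.

We can now set $\comp{\D,\lambda}=\comp{\D,\lambda}_h$ for any $h$. Properties (P1) and (P2) were checked after \eqref{formula}, and (P3) is Lemma \ref{perturb}. This completes the induction.
\end{proof}

\subsection{Counting the cells of a composite}

In \S\ref{polytope-section} we shall need to know that pasting does not duplicate cells. A \emph{valuation} on an $\omega$-category $C$ is a map $v:C\to\mathbb Z$ such that
$$v(a\circ_jb)=v(a)+v(b)-v(d_j^+a)$$
whenever the composite exists. If $w$ is a function on the cells of $\D$ and $X$ is a subcomplex, we write $w[X]$ for the sum of $w$ over the cells contained in $X$.

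\begin{lemma}\label{count}
Let $\lambda$ be a labelling of a diagram $\D$ and let $v$ be a valuation. If $v(\lambda(F))=w[F]$ for every cell $F$, then $v(\comp{\D,\lambda})=w[\D]$.
\end{lemma}
\begin{proof}
We argue by induction on $k$, the case $k=0$ being immediate. For a cell $E$ of $\D_s$, let $w_s(E)$ be the sum of $w$ over the cells of $\Phi_s$ whose relative interior projects into that of $E$. Then $w_s[E]=w[\widehat E]=v(\lambda_s(E))$. By induction, $v(\comp{\D_s,\lambda_s})=w[\Phi_s]$.

Let $s_1<\cdots<s_m$ be the slopes. By \eqref{formula} and Lemma \ref{layer},
$$v(\comp{\D,\lambda})=\sum_{i=1}^mw[\Phi_{s_i}]-\sum_{i=1}^{m-1}w[M_i].$$
Fix a cell $F$ and a point in its relative interior. We have $F\subseteq\Phi_s$ if and only if $s$ lies weakly between the vertical derivatives of $h$ just below and just above this point. We take these derivatives to be $-\infty$ below the bottom of the fibre and $+\infty$ above its top. Such values of $s$ form an interval which contains a slope, and whose finite endpoints are slopes. So $F$ is counted once more in the first sum than in the second.
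\end{proof}

\section{The $\omega$-category of a framed polytope}\label{polytope-section}

\subsection{Free generation}

\begin{theorem}\label{free}
For every framed polytope $P$, there is an $\omega$-category $\Or(P)$, freely generated by one $j$-arrow $[F]$ for each $j$-face $F$ of $P$, in which
\begin{equation}\label{boundaries}
d_i^\alpha[F]=\comp{\partial_i^\alpha F,[\,\cdot\,]}\qquad(0\leq i<\dim F).
\end{equation}
In particular, the source of $[F]$ is a composite in which each lower facet of $F$ occurs exactly once, and its target is such a composite of the upper facets. The $\omega$-functors $\Or(P)\to C$ correspond bijectively to the maps which send each $j$-face of $P$ to a $j$-arrow of $C$ and satisfy {\rm(L2)}.
\end{theorem}
\begin{proof}
We take the vertices as $0$-arrows. Let $j\geq1$, and suppose that generators satisfying \eqref{boundaries} have been adjoined for the faces of dimension smaller than $j$. Let $F$ be a $j$-face. The generators label the $(j-1)$-diagrams $\partial^-F$ and $\partial^+F$, whose composites are $(j-1)$-arrows by (P1).

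These two diagrams have the same support $\pi_{j-1}F$. By Lemma \ref{proj}, they have the same labels on its boundary. By (P2), their composites are parallel, so we may freely adjoin an arrow $[F]$ from the first to the second. This gives \eqref{boundaries} for $i=j-1$. For smaller $i$, it follows by descending induction from \eqref{glob} and (P2).

By (P1), $\omega$-functors preserve labellings and their composites. The last assertion is then the universal property of a freely generated $\omega$-category.
\end{proof}

\begin{remark}
Let $k<\dim P$. Minimising a linear form on the fibres of $P\to\pi_kP$ gives a coherent subdivision of $\pi_kP$ in the sense of \cite{BS}. As in Lemma \ref{front}, it is a $k$-diagram, and each of its cells $E$ lifts to a face $\widehat E$ of $P$. By \eqref{boundaries}, the map $E\mapsto[\widehat E]$ is a labelling. Thus every face of the fibre polytope of $P\to\pi_kP$ determines an arrow of $\Or(P)$.
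\end{remark}

\subsection{Framed polytopes are regular directed complexes}

We recall what we need from \cite{Had}. An \emph{oriented graded poset} is a graded poset whose covering relations carry signs. A morphism is a map $f$ which, for each element $x$, restricts to a sign-preserving bijection from the elements covered by $x$ to those covered by $f(x)$. A bijective morphism is an isomorphism. An oriented graded poset $U$ has input and output boundaries $\partial_j^-U$ and $\partial_j^+U$. It is \emph{round} if
$$\partial_j^-U\cap\partial_j^+U=\partial_{j-1}^-U\cup\partial_{j-1}^+U\qquad\text{for all }j<\dim U.$$
\emph{Molecules} are generated from the point by two operations.
\begin{itemize}
\item Two molecules $U$ and $V$ may be glued along an isomorphism $\partial_j^+U\cong\partial_j^-V$.
\item Two round molecules $U$ and $V$ of the same dimension may be glued along an isomorphism of their boundaries which respects inputs and outputs. Adding a greatest element with input boundary $U$ and output boundary $V$ then gives a molecule $U\Rightarrow V$.
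\end{itemize}
An \emph{atom} is a molecule with a greatest element. A \emph{regular directed complex} is an oriented graded poset in which the lower set of every element is an atom.

We use one result of \cite{Had}. For an oriented graded poset $X$, the isomorphism classes of morphisms from molecules to $X$ form an $\omega$-category $\mathrm{Mol}/X$. Its maps $d_j^\alpha$ are given by restriction to $\partial_j^\alpha$, and its operations $\circ_j$ by the first kind of gluing.

We orient the face poset of a framed polytope by giving the sign $\alpha$ to each facet of a face $F$ which lies in $\partial^\alpha F$.

\begin{theorem}\label{atom}
The oriented face poset of every framed polytope $P$ is a regular directed complex, and in particular an atom.
\end{theorem}
\begin{proof}
For a face $F$, let $\iota(F)$ be the inclusion of its face poset into that of $P$. We prove by induction on $j=\dim F$ that $F$ is an atom, and that $\iota$ satisfies (L2) at $F$ in $\mathrm{Mol}/P$. This is clear for $j=0$.

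Let $j\geq1$ and $i<j$. By induction, $\iota$ is a labelling of the diagram $\partial_i^\alpha F$. Its composite is a morphism from a molecule to $P$. For a face $E$ of $P$, the number of preimages of $E$ is a valuation on $\mathrm{Mol}/P$. Apply Lemma \ref{count} to it, with $w$ the indicator function of $E$. We find that $E$ has exactly one preimage if it lies in $\partial_i^\alpha F$, and none otherwise. Hence $\partial_i^\alpha F$ is a molecule, and $\comp{\partial_i^\alpha F,\iota}$ is its inclusion into $P$.

By \eqref{glob} and (P2), for $i<j-1$, the $i$-boundaries of both molecules $\partial^-F$ and $\partial^+F$ are the subcomplexes $\partial_i^-F$ and $\partial_i^+F$. Lemma \ref{hulls} then shows that these two molecules are round, and that they meet exactly in their common boundary. So the face poset of $F$ is the atom $\partial^-F\Rightarrow\partial^+F$, and (L2) holds at $F$.
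\end{proof}

\subsection{The loop-free case}

Let $K(P)$ be the cellular chain complex of $P$, with the faces as its basis. The boundary of a face is the sum of its upper facets minus the sum of its lower facets. We say that $P$ is \emph{strongly loop-free} if the following directed graph on its faces is acyclic: for each facet $E$ of a face $F$, there is an edge $E\to F$ if $E$ is lower, and an edge $F\to E$ if $E$ is upper.

Steiner \cite{Ste} associates an $\omega$-category $\nu K$ with an augmented chain complex $K$ with a basis. Its arrows are tables of chains, with one source and one target in each dimension. The \emph{atomic table} of a basis element is obtained by repeatedly taking the negative, or the positive, part of the boundary. The basis is \emph{unital} if the $0$-dimensional entries of these tables have augmentation $1$. Steiner proves that if the basis is unital and loop-free, then $\nu K$ is freely generated by the atomic tables. His loop-freeness condition is implied by strong loop-freeness. A complex with a unital strongly loop-free basis is called a \emph{strong Steiner complex}.

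\begin{proposition}\label{steiner}
The basis of $K(P)$ is unital. If it is loop-free, then $\Or(P)\cong\nu K(P)$.
\end{proposition}
\begin{proof}
In a $k$-diagram, an interior cell of dimension $k-1$ is an upper facet of one tile and a lower facet of another. So the sum of the tiles has the same boundary as the support. It follows that the entries of the atomic table of $F$ are the sums of the tiles of the diagrams $\partial_i^\alpha F$. For $i=0$ these are single vertices, which gives unitality, as in \cite{LMP}.

By (P1), the linearisation of $\Or(P)$ is $K(P)$. By \eqref{boundaries} and (P1), the canonical $\omega$-functor $\Or(P)\to\nu K(P)$ sends $[F]$ to the atomic table of $F$. In the loop-free case, this functor is thus a bijection between free generators, and hence an isomorphism.
\end{proof}

\section{Higher flips on nestohedra}\label{nesto-section}

\subsection{Constructs}

We follow the terminology of \cite{CDO}. Let $\hyp$ be a connected hypergraph on $\{1,\ldots,n\}$. A \emph{tube} is a non-empty set of vertices on which the restriction of $\hyp$ is connected. A \emph{construct} is a rooted tree whose root is a non-empty set $Z$ of vertices, and whose immediate subtrees are constructs of the connected components of $\hyp\setminus Z$. The union of a node and its descendants is a tube.

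For a tube $W$ and a construct $T$, exactly one of the nodes meeting $W$ is closest to the root. We write $\rho_T(W)$ for its intersection with $W$. The nestohedron is the Minkowski sum $P_\hyp=\sum_W\Delta_W$ over all tubes, where $\Delta_W=\mathrm{conv}\{e_i\mid i\in W\}$. Its faces are the sums $\sum_W\Delta_{\rho_T(W)}$, one for each construct $T$ \cite{Pos}. The face $T$ is parallel to the space of vectors whose coordinates sum to zero on each node of $T$.

A construct $S$ is a facet of $T$ if $T$ is obtained from $S$ by contracting the edge between a node $U$ and one of its children $V$. This facet is where $\sum_{i\in U}x_i$ is maximal on $T$. The generalised flip order is generated by the \emph{fusions} $S\lessdot T$, for $\max V<\min U$, and the \emph{splits} $T\lessdot S$, for $\max U<\min V$. The incidences in which $U$ and $V$ interleave are neither fusions nor splits.

\subsection{Sources and targets}

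For a construct $T$, let $I(T)$ be the set of vertices which are not the maximum of their node. For a facet $S$ of $T$ as above, we call
$$p=\min(\max U,\max V)$$
the \emph{pivot} of the incidence. We have $I(T)=I(S)\sqcup\{p\}$. We also set
$$N=|\{i\in I(S)\mid i>p\}|.$$

\begin{proposition}\label{sign}
For all sufficiently small $\varepsilon>0$, the linear forms
$$f_j=\sum_{i=1}^n\varepsilon^i\,i^{\,j-1}x_i\qquad(1\leq j<n)$$
make $P_\hyp$ a framed polytope. If $N$ is even, then $S$ lies in the source of $T$ when $p\in V$, and in its target when $p\in U$. If $N$ is odd, the two cases are exchanged.
\end{proposition}
\begin{proof}
Let $j=\dim T$. Expanding the exterior product gives
$$f_1\wedge\cdots\wedge f_j=\sum_{i_1<\cdots<i_j}\varepsilon^{\,i_1+\cdots+i_j}\prod_{a<b}(i_b-i_a)\;x_{i_1}\wedge\cdots\wedge x_{i_j}.$$
A term is non-zero on the direction space of $T$ if and only if $\{i_1,\ldots,i_j\}$ omits exactly one element of each node. Among these sets, $I(T)$ is the only one of least sum. For small $\varepsilon$, the forms $f_1,\ldots,f_j$ are therefore coordinates on $T$, which proves admissibility. They orient $T$ in the same way as the coordinates $x_i$, $i\in I(T)$, taken in increasing order.

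The facet $S$ is upper if and only if a positive basis of $S$, followed by a vector pointing out of $T$ across $S$, is a positive basis of $T$. A positive basis of $S$ is formed by the vectors $e_i-e_{m(i)}$ for $i\in I(S)$, in increasing order, where $m(i)$ is the maximum of the node of $i$ in $S$. The vector $\xi=e_p-e_{\max(U\cup V)}$ points outwards if $p\in U$, and inwards if $p\in V$.

In the coordinates indexed by $I(T)$, the vector $\xi$ is $e_p$, and each $e_i-e_{m(i)}$ is $e_i$ or $e_i-e_p$. So the determinant of this basis followed by $\xi$ is $(-1)^N$.
\end{proof}

We fix such an $\varepsilon$ from now on. In a fusion we have $p\in V$, and in a split we have $p\in U$. Thus, up to the sign $(-1)^N$, a fusion enters a face through its source and a split leaves it through its target. Proposition \ref{sign} extends this rule to all incidences.

\begin{corollary}
The constructs of any connected ordered hypergraph freely generate an $\omega$-category, with sources and targets as in Proposition \ref{sign}. Its generating $1$-arrows are the flips. Hence there is a $1$-arrow from one vertex of $P_\hyp$ to another if and only if the first is below the second in the flip order.
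\end{corollary}
\begin{proof}
Apply Theorem \ref{free}. On an edge of $P_\hyp$ we have $N=0$. If its two-element node is $\{y<x\}$, the edge goes from the construct containing $x(y)$ to the construct containing $y(x)$. This is the definition of a flip.
\end{proof}

\begin{example}
Let $\hyp$ be the path with edges $\{1,2\}$ and $\{2,3\}$. The source of the pentagon $\{1,2,3\}$ is the composite of the flips
$$3(2(1))\to3(1(2))\to1(3(2))\to1(2(3)),$$
and its target is the composite of $3(2(1))\to2(1,3)\to1(2(3))$.
\end{example}

\subsection{Chordal hypergraphs}

Following \cite{PRW}, we say that $\hyp$ is \emph{chordal} if removing the minimum from a tube with at least two elements always leaves a tube. Chordal graphs have this property when they are numbered by a perfect elimination ordering. This covers paths, complete graphs and line graphs of trees, hence associahedra, permutohedra and operahedra.

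Right-filled hypergraphs are chordal as well. Indeed, by \cite[\S3.3]{CDO}, their restrictions are right-filled, and any two vertices of a connected right-filled hypergraph are joined by a chain of hyperedges avoiding the vertices smaller than both.

\begin{theorem}\label{chordal}
If $\hyp$ is chordal, then $P_\hyp$ is strongly loop-free for the frame of Proposition \ref{sign}. Hence $K(P_\hyp)$ is a strong Steiner complex, and $\Or(P_\hyp)\cong\nu K(P_\hyp)$.
\end{theorem}
\begin{proof}
Suppose that there is a directed cycle, and let $p$ be the largest pivot of its steps. The set $\{i\in I(T)\mid i>p\}$ is the same for all constructs $T$ of the cycle. So all the steps with pivot $p$ have the same value of $N$.

For a tube $W$ with $\min W=p$, set
$$\chi_T(W)=\begin{cases}0&\text{if }p\notin\rho_T(W),\\1&\text{if }\{p\}\subsetneq\rho_T(W),\\2&\text{if }\{p\}=\rho_T(W).\end{cases}$$
Let $\varphi(T)$ be the sum of $\chi_T(W)$ over all such tubes.

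Consider a step of the cycle between a construct $T$ and its facet $S$, with nodes $U$ and $V$ as above. The sets $\rho_S(W)$ and $\rho_T(W)$ differ exactly when $\rho_S(W)=W\cap U$ and $W$ meets $V$. In this case $\rho_T(W)=W\cap(U\cup V)$, and we say that $W$ is \emph{affected}.

If the pivot of the step is smaller than $p$, then one of $U$ and $V$ consists of vertices smaller than $p$. No tube with minimum $p$ is affected, so $\varphi(S)=\varphi(T)$.

Suppose that the pivot is $p$, and let $W$ be an affected tube with minimum $p$.
\begin{itemize}
\item If $p\in V$, then $\chi_S(W)=0$ and $\chi_T(W)=1$.
\item If $p\in U$, then $W\cap U=\{p\}$, so $\chi_S(W)=2$ and $\chi_T(W)=1$.
\end{itemize}
Such a tube exists. Take the union of the node $U\cup V$ of $T$ and its descendants, and remove the vertices smaller than $p$. The result is a tube by chordality. It is affected because it contains both $\max U$ and $\max V$.

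By Proposition \ref{sign}, every step with pivot $p$ strictly increases $\varphi$ if $N$ is even, and every such step strictly decreases $\varphi$ if $N$ is odd. The other steps preserve $\varphi$, so we have a contradiction. The last assertions follow from Proposition \ref{steiner}.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Loop-free pasting schemes}

Theorem \ref{free} is consistent with the counterexamples of \cite{LMP}. They show that $K(P)$ need not be loop-free, so that Steiner's theorem need not apply to it. We construct the free $\omega$-category directly. By Proposition \ref{steiner}, it agrees with Steiner's whenever there are no loops.

The uniqueness in Theorem \ref{pasting} concerns the ways of composing that come from height functions and from refinements. In the presence of loops, we do not claim that every well-formed expression in the cells of a diagram has the same value.

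The potential in the proof of Theorem \ref{chordal} is modelled on the Steinhaus--Johnson--Trotter listing of permutations, in which an element moves back and forth according to a parity. Related listings of all the faces of permutohedra and of chordal graph associahedra are constructed in \cite{BBMMRV}.

\subsection{Regular directed complexes and shellings}

Regular directed complexes are allowed to have loops, which makes them a natural candidate for repairing the statement of \cite{KV}. We do not claim this suggestion as new, but we know of no earlier proof of Theorem \ref{atom}. Theorem \ref{free} requires a separate argument, since $\mathrm{Mol}/X$ is not freely generated for every regular directed complex $X$ \cite{Had}.

Ordering tiles by their slopes goes back to the line shellings of Bruggesser and Mani \cite{BrM} and to Edelsbrunner's acyclicity theorem \cite{Ede}. The perturbation $h+\varepsilon g$ is a standard tool for secondary polytopes \cite{GKZ}. A shelling tells us in which order to apply the tiles. To obtain a composite, one must also place each tile in a composable context, and prove that consecutive contexts agree. These two steps are provided by Lemmas \ref{front} and \ref{layer}.

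\subsection{Future work}

\begin{enumerate}
\item Does $\Or(P)$ depend only on the oriented face poset of $P$? Proposition \ref{steiner} gives a positive answer in the loop-free case.
\item The proof of Theorem \ref{atom} gives an $\omega$-functor $\Or(P)\to\mathrm{Mol}/P$. For which framed polytopes is it an isomorphism?
\item Does every nestohedron have a realisation with a loop-free frame?
\item The shuffle products of \cite{CDO} can be described by restricting constructs to smaller hypergraphs. Do these restrictions lift to $\omega$-functors?
\end{enumerate}

\end{document}
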